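# A short proof of weak rational ergodicity for transformations of balanced finite rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko proved that ergodic infinite measure preserving transformations of balanced finite rank are weakly rationally ergodic along their minimal tower heights, and hence non-squashable. We give a one-page proof from the definitions, under weaker hypotheses. It uses two elementary counts and weak\* compactness in $L^\infty$. Separately, a rank-two example shows that balance cannot be omitted, which answers a question of Danilenko.

## 1. The theorem and its background

Throughout, $T$ is an invertible, ergodic, measure preserving transformation of a standard non-atomic $\sigma$-finite measure space $(X,\mu)$. All sets are measurable, and null sets are ignored.

A *tower* of *height* $h$ and *width* $w$ consists of disjoint *levels* $E,TE,\dots,T^{h-1}E$ with $\mu(E)=w\in(0,\infty)$. We identify a tower with the union of its levels. A *castle* is a finite family of disjoint towers.

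Suppose there are a sequence of castles, a set $Y$ with $\mu(Y)=1$, and constants $\delta>0$ and $D\ge1$ such that:

- **(B1)** $Y$ is a union of levels of each castle;
- **(B2)** $\mu(Y\cap W)\ge\delta$ for every tower $W$ of every castle;
- **(B3)** any two widths in the same castle have ratio at most $D$, and the widths tend to $0$ along the sequence.

Let $h_n$ be the least height in the $n$-th castle, and put
$$a_n=\sum_{m=0}^{h_n-1}\mu(Y\cap T^mY).$$
By (B2) and (B3), $h_n\to\infty$.

**Theorem 1.** *Assume (B1)–(B3). For every $B\subset Y$ and every $A\subset X$ of finite measure,*
$$\frac1{a_n}\sum_{m=0}^{h_n-1}\mu(A\cap T^mB)\longrightarrow\mu(A)\mu(B).\tag{1}$$
*Moreover, $T$ is non-squashable: every nonsingular transformation commuting with $T$ preserves $\mu$.*

Property (1) for all $A,B\subset Y$ is *weak rational ergodicity along $(h_n)$* in the sense of Aaronson [1, 3].

Theorem 1 contains Danilenko's theorem [6, Theorem 5.5], with the same set and the same sequence of times. Indeed, a transformation of *balanced finite rank* [6, Definition 5.2] comes by definition with a refining sequence of castles, each with $k$ towers, whose widths tend to $0$. Take $Y$ to be the initial castle $X_0$, which has measure $1$. Then (B1) holds by refinement. For large $n$, (B2) follows from condition $(\beta)$ of that definition, and (B3) from condition $(\gamma)$ with all $\Lambda_i>0$. The rank-one theorem [6, Theorem 2.4] is the case $k=1$.

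### Previous proofs

The rank-one case was proved under a growth condition by Dai, Garcia, Pădurariu and Silva [5]. It was proved in general by Bozgan, Sanchez, Silva, Stevens and Wang [4], who also obtained subsequence bounded rational ergodicity. Danilenko [6] shortened the rank-one proof and extended it to balanced finite rank. His is the only proof of that extension that I know. It has four parts:

1. The limit is computed for cylinders of a $(C,F)$-model, by expanding correlation sums over successive stages and using the asymptotics of the incidence matrices [6, Proposition 5.3].
2. A domination estimate is proved by counting [6, Lemma 5.4].
3. Arbitrary sets are approximated by cylinders.
4. Non-squashability is deduced from Aaronson's theory. The deduction, written out in [4, §3], uses the theorem that the sets witnessing weak rational ergodicity are closed under finite unions.

Parts 1 and 3 could also be replaced by a general uniform integrability criterion. That criterion is stated in [3, §1] as an adaptation of a ratio limit theorem of Foguel and Lin.

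### What is new

The proof below keeps only the counting, in a pointwise form. The resulting bound holds on all of $X$ and in both directions of time. This makes weak\* limits constant, and exchanging the two sets identifies the constant. The bound also passes to preimages under commuting maps, which gives non-squashability at once.

Thus the proof needs no $(C,F)$-model, incidence matrices, cylinder computation or approximation. It uses no ergodic theorem and no result about rational ergodicity. It never compares two castles, so the castles need not refine or generate, and the ratios of widths need not converge.

The ingredients have precedents. Counts like those in Step 1 appear in [4, §2] and [6, Lemmas 2.3 and 5.4]. Combining weak compactness with ergodicity is the idea behind Aaronson's proof that rational ergodicity implies weak rational ergodicity [2, §3.3]; here symmetry replaces the ratio ergodic theorem used there. The equation $c=c^2$ in Step 3 comes from [1] and [4, §3].

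Section 2 is the whole proof. Sections 3 and 4 are complements, and Section 2 does not depend on them.

## 2. Proof of Theorem 1

**Step 1: two counts.** Let $W$ be a shortest tower of the $n$-th castle, and let $w_n$ be its width.

Every tower of this castle has width at least $w_n/D$. Since $\mu(Y)=1$, it has at most $D/w_n$ levels in $Y$. An orbit visits $Y$ only while climbing a tower, and each complete climb takes at least $h_n$ steps. So $h_n$ consecutive points of an orbit meet at most two climbs, and at most $2D/w_n$ of these points lie in $Y$.

The tower $W$ has $N\ge\delta/w_n$ levels in $Y$. A point in the $i$-th of these levels, counted from the top, visits $Y$ at least $i$ times during the times $0,\dots,h_n-1$. Hence
$$a_n=\int_Y\sum_{m=0}^{h_n-1}1_Y\circ T^m\,d\mu\ \ge\ w_n(1+\dots+N)\ \ge\ \frac{\delta^2}{2w_n}\ \longrightarrow\ \infty .$$

Put $C=4D/\delta^2$. Call a set *good* if, for every $n$, almost every orbit segment of length $h_n$ visits it at most $Ca_n$ times. The two counts show that $Y$ is good. Subsets of good sets are good.

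**Step 2: the limit.** Let $B$ be a good set of finite measure, and put
$$f_n=\frac1{a_n}\sum_{m=0}^{h_n-1}1_{T^mB},\qquad g_n=\frac1{a_n}\sum_{m=0}^{h_n-1}1_{T^{-m}Y}.$$
Then $0\le f_n,g_n\le C$. So every subsequence has a further subsequence along which $f_n\to f$ and $g_n\to g$ weak\* in $L^\infty(X,\mu)$.

By telescoping, $|f_n\circ T-f_n|$ and $|g_n\circ T-g_n|$ are at most $1/a_n$, which tends to $0$. Thus $f$ and $g$ are $T$-invariant, and by ergodicity they are constants. The definition of $a_n$ and the invariance of $\mu$ give
$$\int_Yg_n\,d\mu=1,\qquad \int_Yf_n\,d\mu=\int_Bg_n\,d\mu .$$
The first identity gives $g=1$, and then the second gives $f=\mu(B)$. Therefore the whole sequence $f_n$ converges weak\* to $\mu(B)$.

Integrating over $A$ proves (1) for every good $B$ of finite measure, and in particular for every $B\subset Y$. Since $f_n\le C$, we also get $\mu(B)\le C$. By $\sigma$-finiteness, every good set therefore has measure at most $C$.

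**Step 3: commuting maps.** Let $Q$ be a nonsingular map, invertible or not, with $QT=TQ$. The measure $\mu\circ Q^{-1}\ll\mu$ is $T$-invariant, so by ergodicity it equals $c\mu$ for a constant $c\in(0,\infty]$.

Since $Q$ maps orbit segments to orbit segments, $B=Q^{-1}Y$ is good. In particular $c=\mu(B)<\infty$. Now (1) with $A=B$ gives
$$c=\frac1{a_n}\sum_{m=0}^{h_n-1}\mu\big(Q^{-1}(Y\cap T^mY)\big)=\frac1{a_n}\sum_{m=0}^{h_n-1}\mu(B\cap T^mB)\longrightarrow c^2 .$$
Hence $c=1$. ∎

## 3. Complement: comparable widths suffice

The introduction of [6] describes balanced finite rank more loosely, without reference to a set $Y$. The same proof covers that reading.

Suppose that each castle has $k$ towers $W_n^1,\dots,W_n^k$, that (B3) holds, and that every set of finite measure is approximated in measure, as $n\to\infty$, by unions of levels of the $n$-th castle.

Fix $Z$ with $\mu(Z)=1$, and pass to a subsequence along which each $\mu(Z\cap W_n^j)$ converges. The limits sum to $1$. Discard the towers whose limit is $0$, and let $3\delta$ be the least remaining limit. Along a further subsequence there are unions $Z_n$ of remaining levels with $\sum_n\mu(Z\triangle Z_n)<\delta$. Put
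$$Y=Z\cap\bigcap_nZ_n .$$
For large $n$, every remaining tower meets $Y$ in measure at least $\delta$.

Let $h_n$ and $w_n$ be the height and width of a shortest remaining tower, and let $E$ be its base. Since $Y\subset Z_n$ and $\mu(Z_n)\le2$, the first count of Step 1 holds with the bound $4D/w_n$. For the second count, let $N(x)$ be the number of visits to $Y$ during the climb from $x\in E$. By Cauchy–Schwarz,
$$a_n\ge\frac12\int_EN^2\,d\mu\ge\frac1{2w_n}\Big(\int_EN\,d\mu\Big)^2\ge\frac{\delta^2}{2w_n}.$$
Rescale $\mu$ so that $\mu(Y)=1$. Then $a_n\to\infty$ and $Y$ is good for a suitable $C$, which is all that Steps 2 and 3 use. So $T$ is weakly rationally ergodic along a subsequence, and non-squashable.

## 4. Complement: balance cannot be omitted

Problem 9 in [6, §7] asks whether there are ergodic infinite measure preserving transformations of finite rank that are not of balanced finite rank. It also asks whether they must be subsequence weakly rationally ergodic. The answers are yes and no, respectively. I know of no earlier such example.

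**Theorem 2.** *There is an ergodic infinite measure preserving transformation of rank two that is not weakly rationally ergodic along any subsequence, on any set. In particular, it is not of balanced finite rank.*

**Construction.** We cut and stack intervals to form towers $U_l$ and $V_l$. Start with single levels $U_1,V_1$ of width $1/2$, and let $Y$ be their union. Juxtaposition denotes stacking of subcolumns, exponents denote repetition, and $0^s$ denotes $s$ spacers.

Let $\alpha_l$ and $\beta_l$ be the numbers of levels of $U_l$ and $V_l$ that lie in $Y$. Let $p_l$ be the height of $U_l$, and put
$$r_l=\beta_l/\alpha_l,\qquad L_l=4^lr_lp_l .$$
For $1\le i\le l$ define the block
$$K_{l,i}=\big(U_l\,0^{(2^{l-i}-1)p_l}\big)^{2^{l+i}r_l}.$$
It has height $L_l$ and period $2^{l-i}p_l$, and it has $2^{l+i}\beta_l$ levels in $Y$. Set
$$U_{l+1}=(U_l\,0^{L_l})^{r_l}\,V_l,\qquad
V_{l+1}=\big(V_l\,0^{L_{l+1}}\big)^{l4^l}\ \prod_{i=1}^{l}\big(K_{l,i}\,0^{L_{l+1}}\big)^{2^{l-i}} .$$
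Then $\alpha_{l+1}=2\beta_l$ and $\beta_{l+1}=2l4^l\beta_l$. So $r_{l+1}=l4^l$ is an integer, and $L_{l+1}$ is known before $V_{l+1}$ is built.

Give $U_l$ and $V_l$ the widths $1/(2\alpha_l)$ and $1/(2\beta_l)$. Each new tower then uses exactly half of each old tower. The widths tend to $0$, so this defines an invertible measure preserving $T$ of rank at most two. It satisfies (B1) and (B2). The measure is infinite, because $p_{l+1}\ge\beta_l$ gives
$$\mu(V_{l+1})\ge \frac{L_{l+1}}{4\beta_l}\ge4^l .$$

An invariant set has the same relative measure in all levels of any one tower. Each level of stage $l$ lies half in $U_{l+1}$ and half in $V_{l+1}$. So this relative measure is the same for both towers and for all stages. Since the levels generate, $T$ is ergodic. It is conservative because it is also invertible and $\mu$ is non-atomic.

**Visit counts.** Write $\Sigma_nf=\sum_{|m|<n}f\circ T^m$. Given a large $n$, choose $l$ with $L_l\le n<L_{l+1}$, and put
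$$t_n=2^l\beta_l,\qquad s_n=\frac{n\,\alpha_{l+1}}{2^{l+1}p_{l+1}} .$$
Expand every copy of $V_{l+1}$ in the two towers of stage $l+2$. These towers become stacks of blocks of the types $V_l$, $U_{l+1}$, $K_{l,i}$ and $K_{l+1,i}$, each followed by at least $L_{l+1}$ spacers. Thus, for $x\in Y$, the sum $\Sigma_n1_Y(x)$ counts only visits within the block containing $x$. The points of $Y$ fall into three classes.

1. *Points in blocks of type $K_{l,i}$.* For each $i$ they have measure $1/(4l)$. The time window covers the whole block, so $\Sigma_n1_Y=2^it_n$.

2. *Points in blocks of type $K_{l+1,i}$, provided $n\ge2^{l+1}p_{l+1}$.* For each $i$ they have measure $1/(4l+4)$. The window covers between $n$ and $2n$ consecutive levels of the block, whose period is at most $n$. So $\frac12\,2^is_n\le\Sigma_n1_Y\le3\cdot2^is_n$.

3. *All other points.* Here $\Sigma_n1_Y\le8t_n$. Indeed, $V_l$ and $U_{l+1}$ have at most $2\beta_l$ levels in $Y$. If $n<2^{l+1}p_{l+1}$, the window is shorter than $2^{l+2}$ periods of $K_{l+1,i}$, and each period has $2\beta_l$ levels in $Y$.

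**Failure of weak rational ergodicity.** Suppose that, along some sequence of $n\to\infty$, a set $F$ with $0<\mu(F)<\infty$ satisfies
$$\frac1{b_n}\sum_{m=0}^{n-1}\mu(A\cap T^mB)\to\mu(A)\mu(B)\quad\text{for all }A,B\subset F,$$
where $b_n=\mu(F)^{-2}\sum_{m=0}^{n-1}\mu(F\cap T^mF)$. By conservativity, $b_n\to\infty$. Put
$$u_n=\frac{\Sigma_n1_Y}{b_n},\qquad v_n=\frac{\Sigma_n1_F}{\mu(F)\,b_n}.$$
Pass to a subsequence along which $t_n/b_n\to\theta\in[0,\infty]$ and the law of $u_n$ on $Y$ converges to a probability $\rho$ on $[0,\infty]$.

We first show that $\rho$ has mean $2$. For $\varphi\in C[0,\infty]$, the functions $\varphi(u_n)$ are uniformly bounded, and $\|\varphi(u_n)\circ T-\varphi(u_n)\|_\infty\to0$. As in Step 2, their weak\* limit points are constants. Hence the law of $u_n$ on $F$, with normalized measure, also tends to $\rho$. (This is Eagleson's argument; see [2, §3.6].)

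Hopf's ratio ergodic theorem [2, §2.2], applied to $T$ and $T^{-1}$, gives $\Sigma_n1_F/\Sigma_n1_Y\to\mu(F)$ almost everywhere. So $v_n/u_n\to1$, and the law of $v_n$ on $F$ tends to $\rho$ as well. Finally, $\int_Av_n\,d\mu\to2\mu(A)$ for every $A\subset F$. By the Vitali–Hahn–Saks theorem, this setwise convergence makes $(v_n)$ uniformly integrable on $F$. Thus $\rho$ has mean $2$.

If $\theta>0$, then $u_n\to\infty$ uniformly on the points of class 1 with $i>l/2$. These points have measure at least $1/8$, so $\rho(\{\infty\})\ge1/8$.

If $\theta=0$, fix $M>1$. For large $n$, the set $Y\cap\{1/M<u_n<M\}$ misses class 3. In classes 1 and 2, the number of indices $i$ that it meets is bounded in terms of $M$. Its measure is therefore $O(1/l)$, which tends to $0$. So $\rho$ is carried by $\{0,\infty\}$.

In neither case can $\rho$ have mean $2$, a contradiction. By Theorem 1 and Section 3, $T$ is neither of balanced finite rank nor of rank one. ∎

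## References

[1] J. Aaronson, *Rational ergodicity and a metric invariant for Markov shifts*, Israel J. Math. 27 (1977), 93–123.

[2] J. Aaronson, *An Introduction to Infinite Ergodic Theory*, Math. Surveys Monogr. 50, Amer. Math. Soc., 1997.

[3] J. Aaronson, *Rational weak mixing in infinite measure spaces*, Ergodic Theory Dynam. Systems 33 (2013); arXiv:1105.3541.

[4] F. Bozgan, A. Sanchez, C. E. Silva, D. Stevens and J. Wang, *Subsequence bounded rational ergodicity of rank-one transformations*, Dyn. Syst. 30 (2015), 70–84; arXiv:1310.5084.

[5] I. Dai, X. Garcia, T. Pădurariu and C. E. Silva, *On rationally ergodic and rationally weakly mixing rank-one transformations*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1208.3161.

[6] A. I. Danilenko, *Actions of finite rank: weak rational ergodicity and partial rigidity*, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1403.2012.

Section and statement numbers for [3], [4] and [6] refer to the arXiv versions.
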